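\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\del}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\tilde h}
\newcommand{\sh}{\sqrt{|h|}}

\begin{document}

\title{Boundary Terms and Junction Conditions for Degenerate Higher-Order Scalar-Tensor Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Gibbons-Hawking-York terms and junction conditions for degenerate higher-order scalar-tensor theories in any dimension. The construction covers the quadratic and cubic classes, including those that are not disformally related to Horndeski's theory. The boundary data are the scalar and a metric obtained by transporting the induced metric along the null direction of the kinetic matrix. This metric is continuous across a thin wall, while the induced metric generally jumps. Conversely, a theory with an invertible kinetic matrix needs at least one more boundary condition, whatever the differential order of the data. Under explicit uniform bounds and a coercivity condition, thick walls of minimally coupled matter converge to our junction conditions. In the limit the matter couples to the metric transported to zero normal derivative of the scalar.
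\end{abstract}

\maketitle

\section{Introduction}

A scalar partner for the graviton has been studied since the work of Jordan and of Brans and Dicke \cite{BD}. For a long time the largest healthy family of such theories was thought to be Horndeski's \cite{Horndeski}, which has second order field equations and extends to any dimension \cite{DGSZ}. It then emerged that some theories with higher order equations also avoid the Ostrogradsky mode \cite{ZGB,GLPV}. Langlois and Noui traced this to a degeneracy of the kinetic matrix \cite{LN}. The resulting degenerate higher-order scalar-tensor (DHOST) theories have been classified in four dimensions up to cubic order in second derivatives \cite{LN,CKT,BLN,cubic}. Their actions have the form
\begin{equation}\label{action}
S=\int_\M\sqrt{|g|}\Big[P+Q\,\Box\phi+FR+\sum_{I=1}^5a_IL_I+F_3G^{ab}\phi_{ab}+C_3\Big],
\end{equation}
where $\phi_a=\nabla_a\phi$, $\phi_{ab}=\nabla_a\nabla_b\phi$, and
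\begin{equation}
L_1=\phi_{ab}\phi^{ab},\quad L_2=(\Box\phi)^2,\quad L_3=\Box\phi\,\phi^a\phi_{ab}\phi^b,\quad L_4=\phi^a\phi_{ab}\phi^{bc}\phi_c,\quad L_5=(\phi^a\phi_{ab}\phi^b)^2 .
\end{equation}
The term $C_3$ is cubic in $\phi_{ab}$, and all coefficients depend on $\phi$ and $X=\phi^a\phi_a$. A theory with $F_3=C_3=0$ is called quadratic.

To use such an action on a region with a boundary, one needs an analogue of the Gibbons-Hawking-York term \cite{York,GH}. The same term leads to an analogue of Israel's junction conditions \cite{Israel}. Padilla and Sivanesan obtained both for Horndeski's theory, with the induced metric and the scalar held fixed \cite{PS}. Flat space galileons had been treated in \cite{DHgal}. Later work covers null walls in subclasses \cite{AMM}, corners in three dimensions \cite{SV}, and matching conditions for higher curvature gravity \cite{Senovilla}.

The closest general result is due to Racsk\'o \cite{Racsko}. He showed that variational equations of order $2p$ in the normal derivative have, locally, a Lagrangian of order $p$ in that derivative. This gives boundary terms and junction conditions for fields of class $C^{p-1}$, and so settles the second order case. The scalar equation of a DHOST theory is generally of fourth order, however. Applied in the variables $(g,\phi)$, the prescription then requires continuous first derivatives, and so it excludes even the walls of Israel type. It makes no use of the degeneracy. The need to adapt boundary conditions to the constraints of a degenerate system was stressed in \cite{DH,Izumi}.

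In this paper we solve the problem for degenerate theories on non-null boundaries.
\begin{enumerate}
\item Every degenerate theory has a boundary term for which one fixes only $\phi$ and one boundary metric $\hh_{ij}$. We give general formulae for the metric, the boundary term and the junction conditions (Theorem \ref{thm:exist}), with closed forms for quadratic theories.
\item Degeneracy is necessary for boundary data of this kind. If the kinetic matrix is invertible, no local boundary data of any differential order can achieve the same number of conditions (Theorem \ref{thm:nogo}).
\item Under stated hypotheses the junction conditions are the limit of thick walls, and this limit identifies the metric to which matter on the wall couples (Theorem \ref{thm:wall}).
\end{enumerate}
For theories that are invertible disformal images of Horndeski's, a boundary term could also be found by transforming that of \cite{PS}. Our construction needs no such map, and it applies to classes for which none exists.

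Two ideas are borrowed. Changing variables along the null direction of a kinetic matrix is familiar from \cite{KR,dRM,CKR}, and Crisostomi, Klein and Roest showed that Lorentz invariance can supply the secondary degeneracy conditions in theories without gauge symmetry \cite{CKR}. The homotopy that we apply once the equations have second order is a version of Racsk\'o's. The step that joins them is Lemma \ref{lem:order}: general covariance alone guarantees that the change of variables removes every third and fourth normal derivative.

Section \ref{sec:method} develops the method, and section \ref{sec:results} contains the three theorems. Section \ref{sec:examples} works out the quadratic theories and several special cases. Section \ref{sec:outlook} lists what remains open.

\section{Methodology}\label{sec:method}

\subsection{The variational problem}

Let spacetime have dimension $d+1$. Near a smooth non-null boundary we use Gaussian coordinates,
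\begin{equation}\label{gauss}
g=s\,dr^2+h_{ij}\,dx^idx^j,\qquad s=\pm1,
\end{equation}
with $r\le0$ in $\M$. A dot denotes $\del_r$, and
\begin{equation}
A=\dot\phi,\qquad K_{ij}=\tfrac12\dot h_{ij},\qquad Y=h^{ij}\phi_i\phi_j,\qquad X=Y+sA^2 .
\end{equation}
Either the boundary is closed or variations have compact support along it, so tangential divergences can be dropped. Field equations and momenta are densities. The fields $\Psi=(\phi,h_{ij})$ have
\begin{equation}
N=1+\tfrac12d(d+1)
\end{equation}
components.

Our arguments apply to a larger class than (\ref{action}). We allow any smooth, local, diffeomorphism invariant Lagrangian that is defined for all values of the curvature and of the second and higher derivatives of $\phi$, and that obeys the following condition.
\begin{quote}
(O) The scalar equation $E_\phi=\delta S/\delta\phi$ contains at most four derivatives of $\phi$ and three of $g$. The metric equation $E^{ab}=\delta S/\delta g_{ab}$ contains at most three derivatives of $\phi$ and two of $g$.
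\end{quote}
Any function $C(\phi,\phi_a,\phi_{ab})$ obeys (O), since it contains two derivatives of $\phi$ and one of $g$. So does any Lagrangian with second order equations. The Lagrangian in (\ref{action}) is a sum of these two types, because $FR$ and $F_3G^{ab}\phi_{ab}$ differ from Horndeski terms by such a function $C$.

Every variation is the sum of one that preserves (\ref{gauss}) near the boundary and a Lie derivative along a vector field that vanishes on the boundary. The second part changes neither the action nor any geometric boundary quantity, and its bulk term vanishes by the Noether identity. We may therefore preserve (\ref{gauss}) and write, for variations supported near the boundary,
\begin{equation}\label{theta}
\delta S=\int_\M E\cdot\delta\Psi+\theta(\delta),\qquad E\cdot\delta\Psi=E_\phi\,\delta\phi+E^{ij}\delta h_{ij}.
\end{equation}
Here $\theta$ is a boundary integral, linear in $\delta\Psi$ and its normal derivatives.

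A \emph{completion with $m$ data} is a boundary functional $B$ such that, off shell,
\begin{equation}\label{completion}
\theta+\delta B=\int_{\del\M}\sum_{\alpha=1}^mJ_\alpha\,\delta q^\alpha .
\end{equation}
The $q^\alpha$ and $J_\alpha$ may depend on any finite number of normal and tangential derivatives of the fields. The action $S+B$ is then stationary on solutions when the $q^\alpha$ are fixed. The result of \cite{PS} is a completion with $m=N$ and $q=\Psi$.

\subsection{The kinetic matrix}

Linearise $(E_\phi,E^{ab})$ about an arbitrary configuration. The resulting operator $\mathcal P$ is formally self-adjoint, and by (O) its scalar, mixed and metric blocks have orders at most $4$, $3$ and $2$. Keep the terms of these orders, replace $\del_a$ by a covector $k_a$, and reverse the sign of the metric row. This gives a symmetric matrix
\begin{equation}
\HH_k=\begin{pmatrix}p_4(k)&p_3(k)\\ p_3(k)^T&-p_2(k)\end{pmatrix},
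\end{equation}
where $p_j$ is homogeneous of degree $j$. We regard it as a bilinear form on pairs $(u,\gamma_{ab})$.

Covariance says that $\mathcal P$ maps the Lie derivative of the fields along $\xi$ to the Lie derivative of the equations. The latter contains at most one derivative of $\xi$, so
\begin{equation}\label{gauge}
(\xi^a\phi_a,\;k_a\xi_b+k_b\xi_a)\in\ker\HH_k .
\end{equation}
Let $\HH$ be the restriction of $\HH_{dr}$ to tangential $\gamma_{ij}$. This $N\times N$ matrix is the \emph{kinetic matrix}. If integration by parts gives a Lagrangian that depends algebraically on $(\dot A,\dot h_{ij})$ and on no higher normal derivatives, $\HH$ is its Hessian in those variables. Every pair $(u,\gamma_{ab})$ is a tangential one plus a vector (\ref{gauge}). Hence a null vector of $\HH$ is also a null vector of the full form $\HH_{dr}$.

We call a theory \emph{degenerate} on an open set $\mathcal U$ of boundary values $(h_{ij},\phi,\phi_i,A)$ if there is a smooth tensor $v_{ij}(h,\phi,\phi_i,A)$ on $\mathcal U$ with
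\begin{equation}\label{degenerate}
\HH\begin{pmatrix}1\\ v\end{pmatrix}=0
\end{equation}
for all values of the higher derivatives.

The quadratic and cubic classes of \cite{cubic} are defined by the existence of such a null vector, with first entry $1$, on all spacelike slices. They are then degenerate in our sense near generic boundary values, for both signs of $s$. Indeed, averaging over the rotations that fix $\phi_i$ gives a solution of the form $v_1h_{ij}+v_2\phi_i\phi_j$. At fixed $g$, $\phi$ and $\phi_a$, the condition on these two coefficients is a finite linear system whose entries are rational in the conormal $k$. Its solvability is decided by minors, so it extends from an open set of $k$ to generic $k$. Where the ranks are locally constant, the solution can be chosen smoothly.

\subsection{The obstruction to a completion}

Define $\omega(\delta_1,\delta_2)=\delta_1\theta(\delta_2)-\delta_2\theta(\delta_1)$. A boundary term does not change $\omega$, and any completion must satisfy
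\begin{equation}\label{omegaJ}
\omega=\int_{\del\M}\big(\delta_1J_\alpha\,\delta_2q^\alpha-\delta_2J_\alpha\,\delta_1q^\alpha\big).
\end{equation}
Varying (\ref{theta}) again and antisymmetrising gives Green's identity,
\begin{equation}\label{green}
\omega=\int_\M\big(\delta_1\Psi\cdot\mathcal P\,\delta_2\Psi-\delta_2\Psi\cdot\mathcal P\,\delta_1\Psi\big).
\end{equation}
Group the boundary values of a variation into levels,
\begin{equation}
w^{(0)}=(\delta\phi,0),\qquad w^{(\ell)}=(\del_r^\ell\delta\phi,\;\del_r^{\ell-1}\delta h_{ij})\quad(\ell\ge1).
\end{equation}
These can be prescribed independently.

\begin{lemma}\label{lem:omega}
Under {\rm(O)},
\begin{equation}\label{levels}
\omega=\int_{\del\M}\sum_{\ell=0}^3(-1)^\ell\,\HH\big(w_1^{(\ell)},w_2^{(3-\ell)}\big)+\dots,
\end{equation}
where the omitted terms pair levels whose sum is at most two and may contain tangential derivatives.
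\end{lemma}

\begin{proof}
Integrate the first term of (\ref{green}) by parts. A term $f_1\,p\,\del_r^jf_2$ leaves the surface term $\sum_{a+b=j-1}(-1)^a\del_r^a(f_1p)\,\del_r^bf_2$, and the bulk terms cancel by self-adjointness. The sum of the levels is at most $j-1$ in the scalar block, $j$ in the mixed blocks and $j+1$ in the metric block. It reaches three only for $j=4,3,2$ respectively, with no derivative acting on $p$. These terms are purely normal, and their coefficients are $p_4$, $\pm p_3$ and $p_2$ at $k=dr$. Collecting them gives (\ref{levels}).
\end{proof}

\subsection{The transported metric}

Suppose that the theory is degenerate on $\mathcal U$, and choose a constant $A_0$. At each point, with $\phi$ and $\phi_i$ fixed, solve the ordinary differential equation
\begin{equation}\label{flow}
\frac{dh_{ij}}{dA}=v_{ij}(h,\phi,\phi_l,A),\qquad h_{ij}\big|_{A=A_0}=\hh_{ij}.
\end{equation}
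Write the solution as $h_{ij}=\Phi_{ij}(\hh,\phi,\phi_l,A)$. Being a flow, $\Phi$ is invertible in $\hh$. We call $\hh_{ij}$ the \emph{transported metric}.

From now on we restrict to the open set of boundary values whose flow line reaches $A_0$ inside $\mathcal U$. Any point of $\mathcal U$ lies in this set for a suitable $A_0$. At fixed $(\hh,\phi,\phi_i)$, the allowed values of $A$ form an interval containing $A_0$.

Use $q=(\phi,\hh_{ij})$ as fields on every slice near the boundary. Then $\delta\Psi=T\delta q$, where
\begin{equation}\label{T}
\delta h_{ij}=\frac{\del\Phi_{ij}}{\del\hh_{kl}}\,\delta\hh_{kl}+v_{ij}\,\del_r\delta\phi+\Phi^l_{ij}\,\del_l\delta\phi+\Phi_{ij,\phi}\,\delta\phi,\qquad \Phi^l_{ij}=\frac{\del\Phi_{ij}}{\del\phi_l}.
\end{equation}
The new field equations are $\tilde E=T^\dagger E$. They are equivalent to $E=0$, since $T$ is triangular with invertible algebraic diagonal blocks.

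\begin{lemma}\label{lem:order}
The equations $\tilde E$ contain at most two normal derivatives of $q$.
\end{lemma}

\begin{proof}
Put $w=(1,v)$. We first show that
\begin{equation}\label{tilt}
\frac{\del\HH_k}{\del k_l}(w,w)\Big|_{k=dr}=0 .
\end{equation}
Fix a point and the fields near it. Each covector $k$ close to $dr$ is normal to a hypersurface whose boundary values also lie in $\mathcal U$. The theory is covariant, so (\ref{degenerate}) holds for that hypersurface as well. By homogeneity, rescaling $k$ only rescales the metric part of a null vector. We therefore have a smooth family $w_k\in\ker\HH_k$ with $w_{dr}=w$. Differentiate $\HH_k(w_k,w_k)=0$. The terms containing $\del w_k/\del k_l$ vanish because $w$ is null, and (\ref{tilt}) follows.

The linearisation of $\tilde E$ is the self-adjoint operator
\begin{equation}
\tilde{\mathcal P}\,\delta q=T^\dagger\mathcal PT\,\delta q+(\delta T)^\dagger E .
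\end{equation}
The scalar, mixed and metric blocks of the last term have orders at most $2$, $1$ and $0$. So $\tilde{\mathcal P}$ again has orders at most $4$, $3$ and $2$, and its leading form is $\HH_k$ evaluated on
\begin{equation}
\Big(u,\;\frac{\del\Phi}{\del\hh}\tilde\gamma+(k_rv+k_l\Phi^l)\,u\Big).
\end{equation}
The only possible terms with three or more normal derivatives are the following.
\begin{itemize}
\item The term $\del_r^4$ in the scalar block has coefficient $\HH(w,w)=0$.
\item The term $\del_r^3$ in either mixed block has a coefficient of the form $\pm\HH(w,\cdot)=0$.
\item The term $\del_r^3\del_l$ in the scalar block has coefficient $(\del\HH_k/\del k_l)(w,w)+2\HH\big(w,(0,\Phi^l)\big)$. This vanishes by (\ref{degenerate}) and (\ref{tilt}).
\item There remains a term $f\del_r^3$ in the scalar block, where $f$ is a function. No other term now has three normal derivatives, so the adjoint operator contains $-f\del_r^3$. Self-adjointness gives $f=0$.
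\end{itemize}
This holds on every configuration, and the higher normal derivatives range over a vector space. Hence $\tilde E$ does not depend on them.
\end{proof}

\section{Boundary terms and junction conditions for degenerate theories}\label{sec:results}

\subsection{Boundary terms}

By Lemma \ref{lem:order} we can write $\tilde{\mathcal P}=\mathcal A\,\del_r^2+\dots$, where $\mathcal A$ is a self-adjoint tangential operator and the omitted terms have fewer normal derivatives. Let $\chi=(q,\dot q,\ddot q,\dots)$ denote the normal derivatives on the boundary. Define a path with fixed $q$ by
\begin{equation}
\chi_t=\big(q,\;\dot q_0+t(\dot q-\dot q_0),\;t\ddot q,\;t\dddot q,\dots\big),\qquad \dot q_0=(A_0,0),\qquad 0\le t\le1 .
\end{equation}
This path stays in the domain of $\Phi$.

\begin{theorem}\label{thm:exist}
Let the theory obey {\rm(O)} and be degenerate. Define the local, covariant boundary functional
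\begin{equation}\label{B}
B=-\int_0^1dt\;\theta_{\chi_t}(\del_t\chi_t).
\end{equation}
Then
\begin{equation}\label{main}
\delta(S+B)=\int_\M\tilde E\cdot\delta q+\int_{\del\M}\big(J^{ij}\delta\hh_{ij}+J^\phi\delta\phi\big).
\end{equation}
In particular, $B$ is a completion with the $N$ data $(\phi,\hh_{ij})$. The momenta $J=(J^\phi,J^{ij})$ depend only on $q$, $\dot q$ and their tangential derivatives. They satisfy
\begin{equation}\label{structure}
\delta J=-\mathcal A\,\delta\dot q\quad\text{at fixed }q,\qquad\qquad \tilde E=-\del_rJ+\mathcal R,
\end{equation}
where $\mathcal R$ also depends only on $q$, $\dot q$ and their tangential derivatives.
\end{theorem}

\begin{proof}
Insert (\ref{T}) in (\ref{theta}) and integrate by parts. This gives
\begin{equation}\label{thetatilde}
\delta S=\int_\M\tilde E\cdot\delta q+\tilde\theta,\qquad \tilde\theta=\theta+\int_{\del\M}E^{ij}v_{ij}\,\delta\phi .
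\end{equation}
The forms $\theta$ and $\tilde\theta$ agree on variations with $\delta q=0$, so either can be used in (\ref{B}). The antisymmetrised variation $\tilde\omega$ of $\tilde\theta$ obeys Green's identity for $\tilde{\mathcal P}$. By Lemma \ref{lem:order},
\begin{equation}\label{omegatilde}
\tilde\omega=\int_{\del\M}\big(\delta_1q\cdot\mathcal A\,\delta_2\dot q-\delta_2q\cdot\mathcal A\,\delta_1\dot q+\delta_1q\cdot\mathcal Z\,\delta_2q\big)
\end{equation}
for some tangential operator $\mathcal Z$.

Now integrate the identity $\del_t[\tilde\theta(\delta\chi_t)]=\delta[\tilde\theta(\del_t\chi_t)]+\tilde\omega(\del_t\chi_t,\delta\chi_t)$ over $t$. The vector $\del_t\chi_t$ has no $q$ component, so
\begin{equation}
\tilde\theta+\delta B=\tilde\theta_{\chi_0}(\delta\chi_0)-\int_0^1dt\int_{\del\M}\delta q\cdot\mathcal A_{\chi_t}(\dot q-\dot q_0).
\end{equation}
The only nonzero component of $\delta\chi_0$ is $\delta q$. After tangential integrations by parts, the right hand side is therefore $\int J\cdot\delta q$ with $J$ local. This proves (\ref{main}). By (\ref{thetatilde}) it also gives (\ref{completion}), with $J^\phi$ replaced by $J^\phi-v_{ij}E^{ij}$.

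It follows that $\tilde\omega=\int(\delta_1J\cdot\delta_2q-\delta_2J\cdot\delta_1q)$. Set $\delta_1q=0$ and compare with (\ref{omegatilde}). The result is $\delta_1J=-\mathcal A\,\delta_1\dot q$, so $J$ contains no second or higher normal derivative. The linearisations of $\tilde E$ and $-\del_rJ$ with respect to $\ddot q$ both equal $\mathcal A$. Their difference $\mathcal R$ is therefore independent of $\ddot q$.
\end{proof}

The boundary conditions $\delta q=0$ do not depend on the choice of $A_0$, and they fix $B$ up to a functional of $q$. One may replace $\hh_{ij}$ by any invertible function of it, with coefficients depending on $\phi$ and $\phi_i$. For second order theories $v=0$ and $\hh=h$, which is the setting of \cite{PS,Racsko}.

The next theorem shows that degeneracy is needed.

\begin{theorem}\label{thm:nogo}
Let the theory obey {\rm(O)}.

{\rm(a)} Suppose that it has a completion on $\mathcal U$ whose data are $\phi$ and a tensor $\hat h_{ij}(h,\phi,\phi_l,A)$, with $\del\hat h/\del h$ invertible. Then it is degenerate on $\mathcal U$, and $\hat h$ is constant along the flow (\ref{flow}) of a null vector.

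{\rm(b)} Suppose that $\det\HH\neq0$ at one boundary point of some configuration. Then every completion valid near that configuration has $m\ge N+1$, whatever the differential order of its data.
\end{theorem}

\begin{proof}
(a) Put $v=-(\del\hat h/\del h)^{-1}\del\hat h/\del A$. Choose $w_1^{(0)}=0$ and $w_1^{(1)}=f\,(1,v)$ for an arbitrary function $f$. Choose $w_2^{(0)}=w_2^{(1)}=0$, with $w_2^{(2)}$ arbitrary. Both variations preserve the data, so (\ref{omegaJ}) gives $\omega=0$. Lemma \ref{lem:omega} gives $\omega=-\int f\,\HH\big((1,v),w_2^{(2)}\big)$. Hence (\ref{degenerate}) holds.

(b) Work in a small neighbourhood of the point. Since $\HH$ is invertible, there is a constant vector $w_*$ with $\HH((1,0),w_*)\ne0$ there. Consider the variations
\begin{equation}
w^{(0)}=(f_0,0),\qquad w^{(1)}=f_1,\qquad w^{(2)}=f_2,\qquad w^{(3)}=f_3w_*,
\end{equation}
with all higher levels zero. They are described by a column $f$ of $1+N+N+1=2N+2$ free functions. On them $\omega=\int f\cdot\mathcal Wf'$, where $\mathcal W$ is a matrix of tangential differential operators.

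By Lemma \ref{lem:omega}, the block $\mathcal W_{\ell\ell'}$ vanishes for $\ell+\ell'>3$, and it is algebraic and invertible for $\ell+\ell'=3$. Back substitution shows that $\mathcal W^{-1}$ is a differential operator.

Let $\mathcal Df=(\delta q^\alpha,\delta J_\alpha)$, which has $2m$ components. Equation (\ref{omegaJ}) says that $\mathcal W=\mathcal D^\dagger\mathcal S\mathcal D$ for a constant matrix $\mathcal S$. Thus
\begin{equation}
f=(\mathcal W^{-1}\mathcal D^\dagger\mathcal S)\,\mathcal Df,
\end{equation}
where the operator in brackets has some finite order $p$. The derivatives of $f$ up to order $j$ at a point are arbitrary, yet they are linear functions of the derivatives of $\mathcal Df$ up to order $j+p$. Counting these gives
\begin{equation}
(2N+2)\binom{j+d}{d}\le2m\binom{j+p+d}{d}.
\end{equation}
Letting $j\to\infty$ yields $m\ge N+1$.
\end{proof}

For a quadratic theory, $\HH$ depends only on $(h,\phi,\phi_i,A)$. If its metric block is invertible, (\ref{degenerate}) has a smooth solution exactly when $\det\HH$ vanishes identically. The two theorems then give a complete characterisation.

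\begin{corollary}
Consider a quadratic theory whose kinetic matrix has an invertible metric block on $\mathcal U$. It has a completion with $N$ data near every point of $\mathcal U$ if and only if $\det\HH\equiv0$ on $\mathcal U$. Near a point where $\det\HH\neq0$, the least possible number of data is $N+1$.
\end{corollary}

The value $N+1$ is attained by $2s\int\sh FK$ with data $(h_{ij},\phi,A)$, as (\ref{reduced}) below shows. In four dimensions the two numbers are seven and eight.

\subsection{Junction conditions}

Let a wall $\Sigma$ at $r=0$ separate $\M_-$ from $\M_+$. Use the normal $\del_r$ pointing into $\M_+$ and the same $A_0$ on both sides, and write $\Delta f=f_+-f_-$. Following the gluing procedure of \cite{PS}, add the completed actions of the two regions to a wall action $S_\Sigma[q]$. The regions share their boundary data, and the boundary term of $\M_+$ has the opposite sign because its outward normal is $-\del_r$. By (\ref{main}), the junction conditions are
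\begin{equation}\label{junction}
\Delta\phi=0,\qquad\Delta\hh_{ij}=0,\qquad\Delta J^{ij}=\frac{\delta S_\Sigma}{\delta\hh_{ij}},\qquad\Delta J^\phi=\frac{\delta S_\Sigma}{\delta\phi}.
\end{equation}
The second condition says that $(h_-,A_-)$ and $(h_+,A_+)$ lie on one flow line of (\ref{flow}). A jump in $A$ is thus accompanied by a jump in the induced metric,
\begin{equation}
\Delta h_{ij}=\int_{A_-}^{A_+}v_{ij}\,dA .
\end{equation}
The jump in the momenta can be read from the field equations. By (\ref{structure}),
\begin{equation}\label{jump}
\Delta J=-\int_0^1dt\;\mathcal A\big(q,\dot q_-+t\Delta\dot q\big)\,\Delta\dot q .
\end{equation}
In words, take the terms of $-\tilde E$ containing $\ddot q$, replace $\ddot q$ by $\Delta\dot q$, and average over the segment joining $\dot q_-$ to $\dot q_+$.

\subsection{Thick walls}

Equation (\ref{junction}) raises a question that is absent in Horndeski's theory. Matter is usually coupled minimally to $g$, but $h_{ij}$ has two values at the wall. To find which metric belongs in $S_\Sigma$, we give the wall a thickness.

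Let the matter have tangential stress density $\tau^{ij}=\frac12\sh\,T^{ij}$ and no direct coupling to $\phi$, so that
\begin{equation}\label{matter}
E^{ij}+\tau^{ij}=0,\qquad E_\phi=0 .
\end{equation}
Take $A_0=0$. Consider smooth solutions of (\ref{matter}) on $|r|\le\epsilon$, with $\tau$ vanishing at $r=\pm\epsilon$. Norms refer to components in a fixed chart along the wall, and a dot between tensors denotes full contraction. We assume the following, uniformly as $\epsilon\to0$.
\begin{enumerate}
\item[(W1)] The fields $q$, $\dot q$ and each of their tangential derivatives are bounded, and $(\hh,\phi,\phi_i,A)$ stays in a compact part of the domain of $\Phi$.
\item[(W2)] The integrals $\int|\tau|\,dr$ and $\int|\del_l\tau|\,dr$ are bounded.
\item[(W3)] There is a constant $c_0>0$ with $|\tau\cdot v|\ge c_0|A||\tau|$.
\end{enumerate}
Condition (W1) replaces the usual bound on the extrinsic curvature. That bound would be too strong here, since $K_{ij}=\frac12v_{ij}\dot A+O(1)$. Section \ref{sec:examples} gives a simple criterion for (W3) and a family that satisfies all three conditions.

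\begin{theorem}\label{thm:wall}
Let $\Delta$ denote the difference between $r=\epsilon$ and $r=-\epsilon$. Under {\rm(W1)--(W3)},
\begin{equation}
\Delta q=O(\epsilon),\qquad\Delta J^{ij}=\int\tau^{ij}dr+O(\epsilon),\qquad\Delta J^\phi\to0
\end{equation}
locally uniformly along the wall. Moreover,
\begin{equation}\label{seen}
\int|\tau|\,|h-\hh|\,dr=O(\epsilon).
\end{equation}
\end{theorem}

\begin{proof}
The bound on $\dot q$ gives $\Delta q=O(\epsilon)$. Apply $T^\dagger$ to (\ref{matter}) and use (\ref{structure}):
\begin{align}
\del_rJ^{ij}&=\mathcal R^{ij}+\tau\cdot\frac{\del\Phi}{\del\hh_{ij}},\label{wall1}\\
\del_r\big(J^\phi+\tau\cdot v\big)&=\mathcal R^\phi+\tau\cdot\Phi_{,\phi}-\del_l\big(\tau\cdot\Phi^l\big).\label{wall2}
\end{align}
By (W1), $J$ and $\mathcal R$ are bounded. Integrate (\ref{wall2}) from $-\epsilon$ to $r$ and use (W2). This shows that $\tau\cdot v$ is bounded pointwise, even though $\tau$ need not be. By (W3), $|A||\tau|$ is bounded, so
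\begin{equation}\label{expel}
\int|A||\tau|\,dr=O(\epsilon).
\end{equation}

Since $\Phi=\hh$ at $A=0$, the quantities $h-\hh$, $\del\Phi/\del\hh-1$, $\Phi_{,\phi}$ and $\Phi^l$ are all $O(|A|)$. Equation (\ref{expel}) now gives (\ref{seen}), and integrating (\ref{wall1}) gives $\Delta J^{ij}$.

Integrating (\ref{wall2}) gives $\Delta J^\phi=O(\epsilon)-\del_lV^l$ with $V^l=O(\epsilon)$. So $\Delta J^\phi$ tends to zero as a distribution along the wall. Its tangential derivatives are bounded by (W1), and the convergence is therefore locally uniform.
\end{proof}

Dense matter thus drives the normal derivative of the scalar to zero, and it couples to the transported metric with $A_0=0$. For example, let $T^{ij}=-\rho\,h^{ij}$ with $\int\rho\,dr\to\sigma$. By (\ref{expel}), the limit is (\ref{junction}) with
\begin{equation}\label{tension}
S_\Sigma=-\sigma\int_\Sigma\sqrt{|\hh|},
\end{equation}
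whatever the profile of $\rho$. In general $\hh$ differs from $h_+$, from $h_-$ and from their mean.

\section{Examples}\label{sec:examples}

\subsection{Quadratic theories}

Set $F_3=C_3=0$ in (\ref{action}). The identities of the appendix give $S+2s\int_{\del\M}\sh FK=\int_\M\mathcal L$, with
\begin{equation}\label{reduced}
\mathcal L=\sh\Big[P+Q\Box\phi+F\bar R+sF(K^2-K_{ij}K^{ij})+2sK\dot F+\sum_Ia_IL_I\Big].
\end{equation}
Here $\bar R$ is the curvature of $h$, and we write $D_i$ for its covariant derivative. The Lagrangian $\mathcal L$ is a quadratic polynomial in $(\dot A,\dot h_{ij})$.

Suppose that the theory is degenerate. On variations with $\delta q=0$, the surface term of $\mathcal L$ is $\int U\delta A$, where
\begin{equation}
U=\frac{\del\mathcal L}{\del\dot A}+v_{ij}\frac{\del\mathcal L}{\del\dot h_{ij}} .
\end{equation}
By (\ref{degenerate}), $U$ is independent of $\dot A$ and $K_{ij}$. It is affine in $D_iA$ and $D_iD_j\phi$. In terms of $\hh$ it therefore has the form $U_0+U^i\del_iA$, where $U_0$ and $U^i$ contain no derivative of $A$.

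Theorem \ref{thm:exist} says that $\int U\delta A$ is exact at fixed $q$. Its antisymmetrised variation, $\int U^i(\del_i\delta_1A\,\delta_2A-\delta_1A\,\del_i\delta_2A)$, must vanish, and so $U^i=0$. The boundary term is then
\begin{equation}\label{Bquad}
B=\int_{\del\M}\Big[2s\sh\,FK-\int_{A_0}^Adx\;U(x)\Big].
\end{equation}
Here $U(x)$ means $U$ with $A$ replaced by the constant $x$ and $h$ replaced by $\Phi(\hh,\phi,\phi_i,x)$.

To compute it, define
\begin{equation}
\kappa_{ij}=\tfrac12v_{ij},\qquad\kappa=h^{ij}\kappa_{ij},\qquad\lambda=sA-\kappa_{ij}\phi^i\phi^j,\qquad b=D^iD_i\phi,\qquad c=\phi^i\phi^jD_iD_j\phi .
\end{equation}
Differentiating (\ref{reduced}) at $\dot A=K_{ij}=D_iA=0$ gives
\begin{equation}\label{U}
U=s\sh\Big[(Q+2a_2b+a_3c)(1+A\kappa)+2AF_\phi\kappa+2Aa_1\kappa^{ij}D_iD_j\phi+A\lambda(a_3b+2a_5c)\Big].
\end{equation}
In the variables $q$, the Lagrangian $\mathcal L_1=\mathcal L-\del_r\int_{A_0}^AU(x)\,dx$ has no $\dot A$. The momenta in (\ref{junction}) are its tangential Euler-Lagrange derivatives, $J=\delta\mathcal L_1/\delta\dot q$.

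The flow can be solved in closed form. Let $\mu$ and $\nu$ be functions of $(\phi,X)$, and put
\begin{equation}
a_{12}=a_1+a_2,\qquad\zeta=\nu X-(d-1)\mu,\qquad W=4F_X-2a_1+Xa_3 .
\end{equation}
The appendix shows that
\begin{equation}\label{kappa}
\kappa_{ij}=-\lambda(\mu h_{ij}+\nu\phi_i\phi_j),\qquad\lambda=\frac{sA}{1-\mu Y-\nu Y^2},
\end{equation}
defines a null vector whenever
\begin{align}
a_{12}(1-\mu X-\nu X^2)&=0,\label{c1}\\
2(d-1)(F-Xa_1)\mu&=W+2Xa_{12}\zeta,\label{c2}\\
2(F-Xa_1)\nu+2(d-2)a_1\mu&=-a_3-2a_{12}\zeta,\label{c3}\\
2(a_3+a_4+Xa_5+a_{12}\zeta)&=d\,W\mu,\label{c4}\\
2a_5&=(d-1)a_3\mu-W\nu .\label{c5}
\end{align}
Along this flow $dX/dA=2\lambda$. Consequently
\begin{equation}\label{hhat}
\hat h_{ij}=\Omega\,h_{ij}+\Gamma\,\phi_i\phi_j,\qquad\Omega_X=\mu\,\Omega,\qquad\Gamma_X=\nu\,\Omega,
\end{equation}
is constant along it. Where $\Omega\ne0$ and $1-\mu Y-\nu Y^2\neq0$, the map $h\mapsto\hat h$ at fixed $A$ is locally invertible, so $\hat h$ can replace $\hh$ as the boundary datum.

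For $a_{12}=0$ and $F\neq Xa_1$, equations (\ref{c2}) and (\ref{c3}) give $\mu$ and $\nu$, and the last two conditions give $a_4$ and $a_5$. When $d=3$ this is class Ia of \cite{BLN}. For a wall of pure tension,
\begin{equation}
\tau\cdot v=\sh\,\rho\,\lambda\,(d\,\mu+\nu Y),
\end{equation}
so (W3) holds if $d\,\mu+\nu Y$ stays away from zero.

\subsection{General Relativity and Horndeski's theory}

Take $a_1=-a_2=2F_X$ and $a_3=a_4=a_5=0$. Then $\mu=\nu=0$ and $\hh=h$. With $A_0=0$,
\begin{equation}
B=s\int_{\del\M}\sh\Big[2FK-\int_0^Adx\,\big(Q-4F_X\,b\big)\Big],
\end{equation}
where the inner integrand is evaluated at $X=Y+sx^2$. For $s=1$, $Q=-G_3$ and $F=G_4$, this is $B_3+B_4$ of \cite{PS}, whose kinetic variables are $-X/2$ and $-Y/2$. For $F=1/16\pi G$ and $Q=0$ it is the Gibbons-Hawking-York term. In that case $J^{ij}=s\sh F(Kh^{ij}-K^{ij})$, and (\ref{junction}) gives Israel's equations.

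\subsection{Beyond Horndeski theory}

The quartic theory of \cite{GLPV} has $a_1=-a_2=2F_X-Xf$, $a_4=-a_3=2f$ and $a_5=0$, with $f=f(\phi,X)$. Here
\begin{equation}
\mu=0,\qquad\nu=\frac{f}{F-2XF_X+X^2f}.
\end{equation}
The continuous metric is $h_{ij}+\Gamma\phi_i\phi_j$ with $\Gamma_X=\nu$. The boundary term is (\ref{Bquad}) with
\begin{equation}
U=s\sh\Big\{Q-4F_Xb+\frac{\nu}{1-\nu Y^2}\Big[2(F-2YF_X)(Yb-c)-Y(X-Y)(Q+2F_\phi)\Big]\Big\}.
\end{equation}
The correction to the Horndeski expression vanishes when $\phi$ is constant along the boundary.

\subsection{A theory with luminal gravitational waves}

Let $F=F(X)>0$, and consider
\begin{equation}
L=FR+\frac{d}{d-1}\frac{(\nabla F)^2}{F}+P(\phi,X).
\end{equation}
The only nonzero $a_I$ is $a_4$. We find $\nu=0$, $\mu=2F_X/[(d-1)F]$ and $U=0$. Thus
\begin{equation}
B=2s\int_{\del\M}\sh\,FK,\qquad\hat h_{ij}=\mathcal N^2h_{ij},\qquad\mathcal N=F^{1/(d-1)} .
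\end{equation}
Put $\hat K_{ij}=\frac12\del_r\hat h_{ij}$, raise its indices with $\hat h$, and let $\hat R$ be the curvature of $\hat h$. Up to a tangential divergence,
\begin{equation}
\mathcal L_1=\sqrt{|\hat h|}\Big[\frac{s}{\mathcal N}\big(\hat K^2-\hat K_{ij}\hat K^{ij}\big)+\mathcal N\hat R+\mathcal N^{-d}P\Big].
\end{equation}
The momenta conjugate to $(\hat h_{ij},\phi)$ are
\begin{align}
\hat J^{ij}&=\frac{s\sqrt{|\hat h|}}{\mathcal N}\big(\hat K\hat h^{ij}-\hat K^{ij}\big),\\
\hat J^\phi&=\frac{sA\sqrt{|\hat h|}}{1-\mu Y}\Big\{2\mathcal N^{-d}P_X+\mu\Big[\mathcal N\hat R-\frac{s}{\mathcal N}\big(\hat K^2-\hat K_{ij}\hat K^{ij}\big)-d\,\mathcal N^{-d}P\Big]\Big\}.
\end{align}
For a wall (\ref{tension}) along which $\phi$ is constant, $\hh=\hat h/\mathcal N(0)^2$. The junction conditions become
\begin{equation}
\Delta\phi=0,\qquad\Delta(\mathcal N^2h_{ij})=0,\qquad\Delta\hat J^\phi=0,\qquad s\,\Delta\bigg[\frac{\hat K^i{}_j-\hat K\delta^i_j}{\mathcal N}\bigg]=\frac{\sigma\,\delta^i_j}{2\mathcal N(0)^d}.
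\end{equation}
The tension is weighted by $\mathcal N$ at $X=0$, whatever the value of $X$ on either side.

This theory also shows that the hypotheses of Theorem \ref{thm:wall} can be met. Choose $\mathcal N^{-d}=1+\beta X$ with $\beta>0$, and $\mathcal N^{-d}P=V_0-X/2$. Take $s=1$, $\hat h_{ij}=e^{2\alpha(r)}\eta_{ij}$, $\phi=\phi(r)$ and a tension profile $\rho(r)\ge0$. With $\Pi=\dot\alpha/\mathcal N$, equations (\ref{matter}) reduce to
\begin{gather}
A\big[1+2\beta\rho-2(d-1)\beta\,\Pi^2\mathcal N^{d+1}\big]=j\,e^{-d\alpha},\label{planar1}\\
2(d-1)\,\del_r\big(e^{d\alpha}\Pi\big)=e^{d\alpha}\big[d(d-1)\Pi^2\mathcal N+V_0-\tfrac12A^2-\rho(1+\beta A^2)\big],\label{planar2}
\end{gather}
where $j$ is a constant. The remaining metric equation determines $T^{rr}$, which the theorem does not use.

The derivative of $A\mathcal N^{d+1}$ with respect to $A$ is at most one. So while $4(d-1)\beta\,\Pi^2\le1$, equation (\ref{planar1}) has a unique smooth solution for $A$, and
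\begin{equation}
|A|\le\frac{2|j|e^{-d\alpha}}{1+4\beta\rho}.
\end{equation}
Equation (\ref{planar2}) then changes $\Pi$ by $O(\sigma)+O(\epsilon)$ across the wall. For small $\sigma$ and small initial $\Pi$, solutions therefore exist for every profile and all small $\epsilon$, and they obey (W1)--(W3). Where $\rho$ is of order $1/\epsilon$, the normal derivative $A$ is $O(\epsilon)$.

\subsection{Theories with no Horndeski frame}

Let $a_{12}\ne0$, $F\ne0$, $X\neq0$ and $d\ge3$. Equations (\ref{c1})--(\ref{c3}) imply
\begin{equation}
\mu=\frac{2XF_X-F}{(d-2)XF},\qquad\nu=\frac{1-\mu X}{X^2}.
\end{equation}
The functions $F$, $a_1$ and $a_2$ are free, and (\ref{c3})--(\ref{c5}) determine the others. For $d=3$ and $F\ne Xa_1$ this is class IIa, which no invertible disformal transformation relates to Horndeski's theory \cite{BLN}. The boundary datum is
\begin{equation}
\hat h_{ij}=\Big|\frac{F^2}{X}\Big|^{1/(d-2)}\Big(h_{ij}-\frac{\phi_i\phi_j}{X}\Big).
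\end{equation}
It is the pullback of a spacetime tensor of rank $d$, yet it is nondegenerate on the boundary when $A\neq0$. The flow is singular at $A=0$, so we must take $A_0\ne0$. Theorem \ref{thm:exist} and the conditions (\ref{junction}) apply, but Theorem \ref{thm:wall} does not.

A simple member in four dimensions is
\begin{equation}
L=R-\frac{2}{3X}\Big(\Box\phi-\frac{\phi^a\phi_{ab}\phi^b}{X}\Big)^2+\frac{2}{X^2}\Big(L_4-\frac{L_5}{X}\Big).
\end{equation}
For this theory,
\begin{equation}
\kappa_{ij}=\frac{Xh_{ij}-2\phi_i\phi_j}{A(X+2Y)},\qquad U=-\frac{4s\sh\;b}{X+2Y}.
\end{equation}
It provides a check on Lemma \ref{lem:order}. If $D_iA$ is retained, $b$ in this expression is replaced by $b-\phi^iD_iA/A$. When $h$ is written in terms of $\hh$, the connection in $b$ contributes $+\phi^iD_iA/A$. The two terms cancel, as the general result $U^i=0$ requires.

\section{Outlook}\label{sec:outlook}

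The boundary terms and junction conditions known for Horndeski's theory extend to DHOST theories once the induced metric is replaced by its transport along the null direction of the kinetic matrix. For quadratic theories with an invertible metric block, the existence of a variational principle with the usual number of boundary data is equivalent to degeneracy. The completed actions can be used for Euclidean methods and for the dynamics of shells and branes.

Several questions remain. We have not treated null boundaries or corners. The construction holds where the flow (\ref{flow}) is regular, and it does not join two sides separated by a singularity of that flow. Beyond the quadratic theories, a kinetic matrix might be singular only along a direction that depends on second derivatives. Theorem \ref{thm:nogo}(a) then excludes data of the form used here, but more general data are not ruled out. Theorem \ref{thm:wall} assumes uniform bounds that we have verified only for planar walls. Finally, a well defined variational principle does not by itself make the corresponding initial boundary value problem well posed.

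\appendix

\section{Notation and identities}

In the coordinates (\ref{gauss}),
\begin{gather}
R=\bar R-s(K^2+K_{ij}K^{ij})-2s\dot K,\\
\nabla_r\nabla_r\phi=\dot A,\qquad\nabla_i\nabla_r\phi=D_iA-K_{ij}\phi^j,\qquad\nabla_i\nabla_j\phi=D_iD_j\phi+sAK_{ij},\\
\tfrac12\dot X=sA\dot A+\phi^iD_iA-K_{ij}\phi^i\phi^j,\qquad\tfrac12D_iX=sAD_iA+\phi^jD_iD_j\phi .
\end{gather}
We also use $\phi^a\phi_{ab}=\frac12\nabla_bX$ and $\dot F=F_\phi A+F_X\dot X$. The first identity and $\del_r\sh=\sh K$ give (\ref{reduced}). Under the change $\delta\dot A=1$, $\delta K_{ij}=\kappa_{ij}$, we have
\begin{equation}
\delta\Box\phi=s(1+A\kappa),\qquad\delta(\tfrac12\dot X)=\lambda,\qquad\delta(D_iX)=0,\qquad\delta(\phi^a\phi_{ab}\phi^b)=sA\lambda,
\end{equation}
from which (\ref{U}) follows.

To derive (\ref{c1})--(\ref{c5}), take $A\ne0$ and define
\begin{equation}
e_i=K_{ij}\phi^j,\qquad e=e_i\phi^i,\qquad y=sA\dot A-e,\qquad\Theta=y+e+(X-Y)K .
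\end{equation}
The part $L_{\rm kin}$ of $\mathcal L/\sh$ that is quadratic in $(\dot A,K_{ij})$ is given by
\begin{multline}
sL_{\rm kin}=[F-(X-Y)a_1](K^2-K_{ij}K^{ij})+2a_1(e_ie^i-eK)+(4F_X-2a_1)Ky\\
+a_3\Theta y+[a_4+(X-Y)a_5]y^2+\frac{a_{12}\Theta^2}{X-Y}.
\end{multline}
A null vector is a stationary point of this form in the variables $(K_{ij},y)$. The conditions are
\begin{multline}\label{statK}
2[F-(X-Y)a_1](Kh^{ij}-K^{ij})+2a_1(\phi^ie^j+\phi^je^i-eh^{ij}-K\phi^i\phi^j)+(4F_X-2a_1)y\,h^{ij}\\
+\Big(a_3y+\frac{2a_{12}\Theta}{X-Y}\Big)\big[\phi^i\phi^j+(X-Y)h^{ij}\big]=0
\end{multline}
and
\begin{equation}\label{staty}
(4F_X-2a_1)K+a_3(\Theta+y)+2[a_4+(X-Y)a_5]y+\frac{2a_{12}\Theta}{X-Y}=0 .
\end{equation}
Substitute $K_{ij}=-y(\mu h_{ij}+\nu\phi_i\phi_j)$. Then
\begin{equation}
\Theta=y\big[1-\mu X-\nu X^2+(X-Y)\zeta\big],
\end{equation}
so (\ref{c1}) gives $a_{12}\Theta/(X-Y)=a_{12}\zeta y$. The coefficient of $\phi^i\phi^j$ in (\ref{statK}) vanishes by (\ref{c3}). The coefficient of $h^{ij}$ is affine in $Y$, and its two terms vanish by (\ref{c2}) and (\ref{c3}). Equation (\ref{staty}) is also affine in $Y$, and its two terms vanish by (\ref{c4}) and (\ref{c5}). Normalising to $\dot A=1$ gives $y=\lambda$ and (\ref{kappa}). The result extends to $A=0$ by continuity wherever $1-\mu Y-\nu Y^2\ne0$.

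\end{document}
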